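\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\bar{x}}
\newcommand{\y}{\bar{y}}
\newcommand{\T}{\mathcal{T}_{\e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\tsc}{\overset{2}{\rightharpoonup}}
\newcommand{\Opm}{\Omega_{\e}^{\pm}}
\newcommand{\Of}{\Omega_{\e}^{f}}
\newcommand{\OM}{\Omega_{\e}^{M}}
\newcommand{\OMf}{\Omega_{\e}^{M,f}}
\newcommand{\OMs}{\Omega_{\e}^{M,s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

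\title{A short derivation of the effective interface laws for Stokes flow through a thin porous elastic layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gahn and Neuss-Radu derived effective interface laws for Stokes flow through a perforated elastic layer whose thickness and period are of order $\e$. In their limit model, slip conditions of Navier type are coupled to a membrane equation or to a Kirchhoff--Love plate equation, depending on the stiffness of the solid. We give a short, self-contained proof of their two convergence theorems under the same hypotheses. Fluid and solid are described by one velocity field, which is estimated cell by cell. The plate kinematics is obtained by matching rigid displacements on the common faces of neighbouring cells. A single test function then yields the whole macroscopic system for both scalings. Korn's inequality and the solvability of the divergence equation are needed only on a few fixed domains.
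\end{abstract}

\section{Introduction}

Filters and biological membranes are usually modelled as surfaces across which a fluid obeys transmission conditions. Homogenization combined with dimension reduction determines these conditions from the pore geometry. For an elastic porous layer between two Stokes flows, Gahn, J\"ager and Neuss-Radu \cite{GJNplate} obtained a plate that is impermeable in the limit. A scaling that lets fluid pass was analysed for rigid layers in \cite{GNrigid}; see \cite{Knoch} for a numerical study. Gahn and Neuss-Radu \cite{GN} then treated this scaling for an elastic layer of stiffness $\e^{-\gamma}$. They proved convergence to a Stokes system coupled to a membrane if $\gamma=1$, and to a plate if $\gamma=3$.

The proof in \cite{GN} rests on three theorems from \cite{GJNtools}: a uniform extension operator for the symmetric gradient, a Korn inequality for thin perforated layers, and a two-scale compactness theorem whose proof uses a periodic Helmholtz decomposition. For $\gamma=1$ it proceeds through a two-scale limit problem, which requires a density lemma, a second pressure and representation formulas for the correctors. The plate equation is derived separately, and its uniqueness uses a coercivity result from \cite{GKOS}.

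In this paper we prove both theorems of \cite{GN} without these tools. The simplifications are the following.
\begin{itemize}
\item The fluid and solid velocities form one $H^1$-field on the unperforated domain. Korn's inequality on the \emph{whole} reference cell bounds this field in the layer, so the solution need not be extended from one phase to the other.
\item The Kirchhoff--Love structure comes from one identity, \eqref{eq:match}, which says that neighbouring cells have the same trace on their common face. It gives the estimates, the clamped boundary conditions and the limit strain.
\item The cell solutions are orthogonal to all admissible correctors. With both families of cell solutions placed in one test function, the correctors drop out and never have to be identified. The macroscopic system follows in one limit passage, for both values of $\gamma$.
\end{itemize}
Apart from basic Sobolev space theory, the only results we quote are the two classical inequalities in Appendix~\ref{app:ineq}.

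Several ideas are borrowed. The model, the cell problems, the use of Stokes cell solutions in test functions, and the reduction of the membrane scaling to the plate scaling by a factor $\e$ come from \cite{GN}. A global velocity field is customary in linear fluid-structure interaction \cite{DGHL}. We use the unfolding operator \cite{CDG} in its version for thin layers \cite{NJ}; it was recently applied to elastic waves across a perforated layer in \cite{GLP}. The statement of Lemma~\ref{lem:KL} is known \cite{GJNtools,GKOS}, and homogenized plates go back to Caillerie \cite{Caillerie}. Our proof of it takes the idea of local rigid approximation from Griso \cite{Griso} and from \cite{GKOS}, which is the closest earlier argument. Unlike \cite{GKOS}, it uses no interpolation and no decomposition of plate displacements. Oscillating test functions and the cellwise solution of the divergence equation are due to Tartar \cite{MT,Tartar}; a pressure bound like ours appears in \cite{GJNplate}.

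Section~\ref{sec:micro} introduces the microscopic model, and Section~\ref{sec:main} states the macroscopic models and the theorems. The \textit{a priori} estimates are in Section~\ref{sec:apriori} and the compactness results in Section~\ref{sec:compact}. In Section~\ref{sec:limit} we pass to the limit and prove uniqueness. Section~\ref{sec:conclusion} concludes. Two appendices collect the classical inequalities and the link between unfolding and two-scale convergence.

\section{The microscopic model}\label{sec:micro}

\subsection{The microscopic geometry}

Let $\Sigma=(a_1,b_1)\times(a_2,b_2)$ with integer endpoints, and let $\Omega=\Sigma\times(-H,H)$. We take $\e^{-1}\in\N$ with $2\e<\min\{1,H\}$ and set
\[
\Omega_\e^+=\Sigma\times(\e,H),\qquad \OM=\Sigma\times(-\e,\e),\qquad \Omega_\e^-=\Sigma\times(-H,-\e).
\]
The limit bulk domains are $\Omega^+=\Sigma\times(0,H)$ and $\Omega^-=\Sigma\times(-H,0)$. The symbol $\partial_D$ denotes the lateral boundary of any of these sets, that is, the part lying over $\partial\Sigma$.

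The reference cell is $Z=Y\times(-1,1)$ with $Y=(0,1)^2$, and $S^\pm=Y\times\{\pm1\}$. An interface $\Gamma$ divides it into two connected Lipschitz domains, the fluid part $Z_f$ and the solid part $Z_s$. The solid has positive distance from $S^\pm$, and its lateral faces match:
\[
\Lambda_i:=\partial Z_s\cap\{y_i=0\},\qquad \Lambda_i+e_i=\partial Z_s\cap\{y_i=1\},\qquad i=1,2.
\]
For $*\in\{f,s\}$, let $\Omega_\e^{M,*}$ be the interior of the union of the sets $\e(\overline{Z_*}+k)$, taken over all $k\in\Z^2\times\{0\}$ with $\e(Z+k)\subset\OM$. The whole fluid domain is $\Of=\Omega\setminus\overline{\OMs}$, and $\Gamma_\e$ is the fluid-solid interface. As in \cite{GN}, the sets $\Of$, $\OMf$ and $\OMs$ are assumed to be connected and Lipschitz. Being open and connected, $\OMs$ meets the planes between the cells in nonempty relatively open sets. Hence each $\Lambda_i$ contains a flat disc.

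\subsection{Notations}

We write $x=(\x,x_3)$ and $y=(\y,y_3)$, and $\hat g$ for the first two components of a vector $g$. Vectors in $\R^2$ and $2\times2$ matrices are identified with three-dimensional ones by adding zeros. The symmetric gradient is $D(g)$, and $\one_U$ is the characteristic function of $U$. Constants $C$ do not depend on $\e$. The space $H^1(U,\omega)$ consists of the $H^1(U)$-functions vanishing on $\omega\subset\partial U$. The space $H^1_\#(Z)$ consists of the $H^1(Z)$-functions with equal traces on opposite lateral faces, and $H^1_\#(Z_s)$ of their restrictions to $Z_s$.

For a function $g$ on $\OM$, extended by zero for $\x\notin\Sigma$, the unfolded function is
\[
\T g(\x,y)=g\big(\e[\x/\e]+\e y\big),\qquad (\x,y)\in\R^2\times Z,
\]
where $[\,\cdot\,]\in\Z^2$ is the integer part. Time is a parameter. The operator $\T$ preserves products, and a change of variables gives
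\begin{equation}\label{eq:unfold}
\int_{\Sigma\times Z_*}\T g\,dy\,d\x=\frac1\e\int_{\Omega_\e^{M,*}}g\,dx,\qquad \nabla_y\T g=\e\,\T\nabla g .
\end{equation}
If $g\in H^1(\Omega,\partial_D\Omega)$, its zero extension belongs to $H^1(\R^2\times(-H,H))$. Hence, for $i=1,2$ and almost all $\x\in\R^2$,
\begin{equation}\label{eq:faces}
\T g(\x,y+e_i)=\T g(\x+\e e_i,y)\qquad\text{on }\partial Z\cap\{y_i=0\}.
\end{equation}
The shift $\x\mapsto\x+\e e_i$ does not change weak $L^2$-limits as $\e\to0$.

\subsection{The microscopic problem}

Let $\gamma\in\{1,3\}$ and $\kappa:=(\gamma-1)/2\in\{0,1\}$. The unknowns are the fluid velocity $v_\e$, the pressure $p_\e$ and the displacement $u_\e$. The stress is
\[
\sigma_\e=\begin{cases}
D(v_\e)-p_\e I&\text{in }\Opm,\\
\e D(v_\e)-\e^{-1}p_\e I&\text{in }\OMf,\\
\e^{-\gamma}A(x/\e)D(u_\e)&\text{in }\OMs,
\end{cases}
\]
and the equations are
\begin{equation}\label{eq:micro}
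\partial_tv_\e-\nabla\cdot\sigma_\e=f_\e,\quad \nabla\cdot v_\e=0\quad\text{in }\Of,\qquad
\partial_{tt}u_\e-\nabla\cdot\sigma_\e=0\quad\text{in }\OMs .
\end{equation}
Velocity and normal stress are continuous across $\Gamma_\e$ and $\Sigma\times\{\pm\e\}$. Both $v_\e$ and $u_\e$ vanish on $\partial_D\Omega$, the normal stress vanishes on $\Sigma\times\{\pm H\}$, and all initial values are zero.

\medskip\noindent\textbf{Assumptions on the data:}
\begin{enumerate}[label=(A\arabic*)]
\item The force $f_\e$ vanishes in $\OM$, and $f_\e\wto f_0^\pm$ weakly in $H^1((0,T),L^2(\Omega^\pm))^3$.
\item The tensor $A\in L^\infty(Z_s)^{3\times3\times3\times3}$, continued periodically, is symmetric and uniformly coercive on symmetric matrices.
\end{enumerate}
Assumption (A1) covers both the time-independent forces stated in \cite{GN} and the forces with bounded time derivative used in its proof.

We combine the unknowns as follows:
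\[
w_\e=\begin{cases}v_\e&\text{in }\Of,\\ \partial_tu_\e&\text{in }\OMs,\end{cases}
\qquad
\pi_\e=\begin{cases}p_\e&\text{in }\Opm,\\ \e^{-1}p_\e&\text{in }\OMf.\end{cases}
\]
The condition $v_\e=\partial_tu_\e$ on $\Gamma_\e$ says that $w_\e(t)\in H^1(\Omega)^3$. With the cell products
\[
(q,q')_f=\int_{Z_f}D_y(q):D_y(q')\,dy,\qquad \langle B,B'\rangle_s=\int_{Z_s}AB:B'\,dy,
\]
formula \eqref{eq:unfold} turns the viscous and elastic forms into
\begin{equation}\label{eq:forms}
\begin{aligned}
\cD_\e(w,\phi)&=\sum_\pm\int_{\Opm}D(w):D(\phi)\,dx+\int_\Sigma(\T w,\T\phi)_f\,d\x,\\
\cE_\e(u,\phi)&=\int_\Sigma\big\langle\e^{-\kappa}\T D(u),\,\e^{-\kappa}\T D(\phi)\big\rangle_s\,d\x .
\end{aligned}
\end{equation}

\begin{definition}
The triple $(v_\e,p_\e,u_\e)$ is a weak solution of \eqref{eq:micro} if
\[
w_\e\in L^2((0,T),H^1(\Omega,\partial_D\Omega))^3\cap H^1((0,T),L^2(\Omega))^3,\qquad \pi_\e\in L^2((0,T)\times\Of),
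\]
if $w_\e(0)=0$, $\nabla\cdot w_\e=0$ in $\Of$ and $u_\e(t)=\int_0^tw_\e\,ds$ in $\OMs$, and if for almost every $t$ and all $\phi\in H^1(\Omega,\partial_D\Omega)^3$
\begin{equation}\label{eq:weak}
\int_\Omega(\partial_tw_\e-f_\e)\cdot\phi\,dx+\cD_\e(w_\e,\phi)+\cE_\e(u_\e,\phi)=\int_{\Of}\pi_\e\nabla\cdot\phi\,dx .
\end{equation}
\end{definition}

This is \cite[Definition 1]{GN}, including the inertia of the solid, which is used there but missing from the displayed formula. As in \cite{GN}, the theorems take the weak solution as given; for fixed $\e$ it is provided by the Galerkin method.

\section{Main results}\label{sec:main}

The macroscopic fluid problem has the same form in both cases. It involves the leading displacement $u_0$ and matrices $K^\pm,M^\pm,L^\pm$, defined together with $L^\Gamma$ in \eqref{eq:KLM}. Put
\[
\sigma_0^\pm=D(v_0^\pm)-p_0^\pm I,\qquad G^\pm=L^\pm\partial_tu_0+K^\pm v_0^\pm+M^\mp v_0^\mp,\qquad F=(G^++G^-)\cdot e_3 .
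\]
With $\nu^\pm=\mp e_3$ and $[\cdot]_t$ denoting the tangential part, the problem is
\begin{equation}\label{eq:fluid}
\begin{aligned}
&\partial_tv_0^\pm-\nabla\cdot\sigma_0^\pm=f_0^\pm,\qquad\nabla\cdot v_0^\pm=0&&\text{in }\Omega^\pm,\\
&[v_0^+]_3=[v_0^-]_3,\qquad-[\sigma_0^\pm\nu^\pm]_t=[G^\pm]_t,\qquad[\sigma_0^+-\sigma_0^-]_{33}=F&&\text{on }\Sigma,
\end{aligned}
\end{equation}
with $v_0^\pm=0$ on $\partial_D\Omega^\pm$, $\sigma_0^\pm e_3=0$ on $\Sigma\times\{\pm H\}$, and $v_0^\pm(0)=0$. Let
\[
V=\big\{(\phi^+,\phi^-):\ \phi^\pm\in H^1(\Omega^\pm,\partial_D\Omega^\pm)^3,\ \phi_3^+=\phi_3^-\text{ on }\Sigma\big\}.
\]
A weak solution of \eqref{eq:fluid} consists of $v_0\in L^2((0,T),V)$ and $p_0^\pm\in L^2((0,T)\times\Omega^\pm)$ such that $v_0^\pm\in H^1((0,T),L^2(\Omega^\pm))^3$, $\nabla\cdot v_0^\pm=0$, $v_0^\pm(0)=0$, and for almost every $t$ and all $\phi\in V$
\begin{equation}\label{eq:fluidweak}
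\sum_\pm\int_{\Omega^\pm}(\partial_tv_0^\pm-f_0^\pm)\cdot\phi^\pm+\sigma_0^\pm:D(\phi^\pm)\,dx+\sum_\pm\int_\Sigma G^\pm\cdot\phi^\pm\,d\x=0 .
\end{equation}

\subsection{The case $\gamma=1$}

With the tensor $A^*$ from \eqref{eq:abc}, the displacement solves
\begin{equation}\label{eq:membrane}
L^\Gamma\partial_tu_0-\nabla_{\x}\cdot\big(A^*D_{\x}(\hat u_0)\big)=-\sum_\pm[L^\pm]^Tv_0^\pm\quad\text{in }\Sigma,\qquad u_0(0)=0 .
\end{equation}
A weak solution belongs to $L^2((0,T),H_0^1(\Sigma)^2\times L^2(\Sigma))\cap H^1((0,T),L^2(\Sigma))^3$ and satisfies the equation tested with $H_0^1(\Sigma)^2\times L^2(\Sigma)$. By \eqref{eq:balance} below, the third component of \eqref{eq:membrane} says that $F=0$. For the coupled problem it is therefore equivalent to write $[G^\pm]_t$ instead of $G^\pm$ in \eqref{eq:fluidweak}, as is done in \cite{GN}.

\begin{theorem}\label{thm:1}
Let $\gamma=1$. The problem \eqref{eq:fluid}, \eqref{eq:membrane} has a unique weak solution $(v_0,p_0,u_0)$, and $u_0\in H^1((0,T),H_0^1(\Sigma)^2\times L^2(\Sigma))$. As $\e\to0$, the weak solutions of \eqref{eq:micro} satisfy
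\begin{equation}\label{eq:bulkconv}
\one_{\Opm}v_\e\to v_0^\pm\ \text{ strongly},\qquad \one_{\Opm}p_\e\wto p_0^\pm\ \text{ weakly in }L^2((0,T)\times\Omega^\pm),
\end{equation}
and $\one_{\OMs}u_\e\tsc\one_{Z_s}u_0$ in the two-scale sense (see Appendix~\ref{app:ts}).
\end{theorem}

\subsection{The case $\gamma=3$}

Now $u_0=u_0^3e_3$, and there is an in-plane displacement $\hat u_1$ of order $\e$. With the tensors from \eqref{eq:abc},
\begin{equation}\label{eq:plate}
\begin{aligned}
-\nabla_{\x}\cdot\big(a^*D_{\x}(\hat u_1)+b^*\nabla_{\x}^2u_0^3\big)&=0,\\
\nabla_{\x}^2:\big([b^*]^TD_{\x}(\hat u_1)+c^*\nabla_{\x}^2u_0^3\big)&=F=-L^\Gamma_{33}\partial_tu_0^3+\sum_\pm K^\pm v_0^\pm\cdot e_3
\end{aligned}
\end{equation}
in $\Sigma$, and $u_0^3(0)=0$. A weak solution $(\hat u_1,u_0^3)$ belongs to $L^2((0,T),H_0^1(\Sigma)^2\times H_0^2(\Sigma))$, has $u_0^3\in H^1((0,T),L^2(\Sigma))$, and satisfies the equations tested with $H_0^1(\Sigma)^2\times H_0^2(\Sigma)$.

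\begin{theorem}\label{thm:3}
Let $\gamma=3$. The problem \eqref{eq:fluid}, \eqref{eq:plate} has a unique weak solution $(v_0,p_0,\hat u_1,u_0^3)$, and $(\hat u_1,u_0^3)\in H^1((0,T),H_0^1(\Sigma)^2\times H_0^2(\Sigma))$. As $\e\to0$, the weak solutions of \eqref{eq:micro} satisfy \eqref{eq:bulkconv} and
\[
\one_{\OMs}u_\e^3\tsc\one_{Z_s}u_0^3,\qquad \one_{\OMs}\frac{\hat u_\e}{\e}\tsc\one_{Z_s}\big(\hat u_1-y_3\nabla_{\x}u_0^3\big).
\]
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of \cite{GN}, with the following misprints corrected.
\begin{enumerate}[label=(\roman*)]
\item The matrix $L^\Gamma$ is an integral over $Z_f$, not over $Z_s$.
\item The plate tensors carry no factor $|Z_s|^{-1}$, and one occurrence of $b^*$ is transposed.
\item The plate load is printed as $-L^\Gamma_{33}\partial_tu_0^3+K^+v_0^+\cdot\nu^+-K^-v_0^-\cdot\nu^-$, which equals $F$ only if $\nu^\pm$ is read as $\pm e_3$. The strong form of the stress jump then also changes sign. As a check, our $F$ vanishes for the common translation $v_0^\pm=\partial_tu_0=e_3$.
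\item The condition $u_0^3(0)=0$, which uniqueness requires, is not listed in \cite{GN}.
\end{enumerate}
\end{remark}

\section{\textit{A priori} estimates}\label{sec:apriori}

\begin{lemma}\label{lem:energy}
The weak solution satisfies
\[
\|w_\e\|^2_{H^1((0,T),L^2(\Omega))}+\sum_\pm\|v_\e\|^2_{L^2((0,T),H^1(\Opm))}+\int_0^T\cD_\e(w_\e,w_\e)+\cE_\e(w_\e,w_\e)\,dt\le C .
\]
\end{lemma}

\begin{proof}
Test \eqref{eq:weak} with $w_\e(t)$ and integrate in time. The force term is at most $\|f_\e\|_{L^1((0,T),L^2(\Omega))}\sup_t\|w_\e\|_{L^2(\Omega)}$, so
\begin{equation}\label{eq:energy}
\sup_t\Big(\|w_\e\|^2_{L^2(\Omega)}+\cE_\e(u_\e,u_\e)\Big)+\int_0^T\cD_\e(w_\e,w_\e)\,dt\le C\|f_\e\|^2_{L^1((0,T),L^2(\Omega))}.
\end{equation}
Extend all functions by zero to $t<0$ and write $g^h(t)=(g(t)-g(t-h))/h$. Since the initial values vanish, $(v_\e^h,p_\e^h,u_\e^h)$ is a weak solution with force $f_\e^h$, and
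\[
\|f_\e^h\|_{L^1((0,T),L^2(\Omega))}\le\sup_t\|f_\e\|_{L^2(\Omega)}+\|\partial_tf_\e\|_{L^1((0,T),L^2(\Omega))}\le C .
\]
Apply \eqref{eq:energy} to this solution and let $h\to0$. Since $w_\e^h\to\partial_tw_\e$ in $L^2((0,T)\times\Omega)$ and $u_\e^h\to w_\e$ in $L^2((0,T),H^1(\OMs))$, this bounds $\partial_tw_\e$ and $\cE_\e(w_\e,w_\e)$.

Finally, $\Opm$ is the union of two translates of $\Sigma\times(0,H/2)$, and $v_\e$ vanishes on their lateral boundaries. Korn's inequality \eqref{eq:korn2} on this fixed box gives the bound in $H^1(\Opm)$.
\end{proof}

\begin{lemma}\label{lem:pressure}
We have $\|\pi_\e\|_{L^2((0,T)\times\Of)}\le C$.
\end{lemma}

\begin{proof}
Fix $t$. The set $Z_f'=Z_f\cup(Y\times[1,2))$ is a Lipschitz domain, and its copies $\e(Z_f'+k)$ are disjoint subsets of $\Of$. Solve \eqref{eq:div} in each copy, prescribing the divergence $\pi_\e$ only on $\e(Z_f+k)$. The sum $\phi'$ of these solutions satisfies $\nabla\cdot\phi'=\pi_\e$ in $\OMf$.

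Next solve \eqref{eq:div} in $\Sigma\times(\e,\e+2H)$. On the lower half of this box prescribe the divergence $\pi_\e-\nabla\cdot\phi'$, extended by zero above $x_3=H$. Do the same below the layer. Adding the three fields and restricting to $\Omega$, we obtain $\phi\in H^1(\Omega,\partial_D\Omega)^3$ with
\[
\phi=0\text{ in }\OMs,\qquad\nabla\cdot\phi=\pi_\e\text{ in }\Of,\qquad\|\phi\|_{H^1(\Omega)}\le C\|\pi_\e\|_{L^2(\Of)} .
\]
The constant is uniform because only translates and dilates of two fixed domains were used. Testing \eqref{eq:weak} with $\phi$ gives
\[
\|\pi_\e\|_{L^2(\Of)}\le C\big(\|\partial_tw_\e-f_\e\|_{L^2(\Omega)}+\cD_\e(w_\e,w_\e)^{1/2}\big),
\]
and Lemma~\ref{lem:energy} completes the proof.
\end{proof}

\section{Compactness results}\label{sec:compact}

We begin with the lemma that produces the plate kinematics.

\begin{lemma}\label{lem:KL}
Let $z_\e\in L^2((0,T),H^1(\Omega,\partial_D\Omega))^3$ satisfy $\|\T D(z_\e)\|_{L^2((0,T)\times\Sigma\times Z_s)}\le C\e$. Then there are
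\[
(\hat z,z_3)\in L^2((0,T),H_0^1(\Sigma)^2\times H_0^2(\Sigma)),\qquad\chi\in L^2((0,T)\times\Sigma,H^1_\#(Z_s))^3
\]
such that, along a subsequence and weakly in $L^2((0,T)\times\Sigma\times Z_s)$,
\begin{gather*}
\T z_\e^3\wto z_3,\qquad\e^{-1}\T\hat z_\e\wto\hat z-y_3\nabla_{\x}z_3,\\
\e^{-1}\T D(z_\e)\wto D_{\x}(\hat z)-y_3\nabla_{\x}^2z_3+D_y(\chi).
\end{gather*}
\end{lemma}

\begin{proof}
We suppress $t$. Bounds and weak limits refer to $L^2((0,T)\times\R^2)$, and $i,j\in\{1,2\}$.

\textit{Step 1: (Matching the cells)} Project $\T z_\e(\x,\cdot)$ in $L^2(Z_s)^3$ onto the rigid displacements and write
\begin{equation}\label{eq:dec}
\T z_\e=\tau_\e(\x)+\e\,\theta_\e(\x)\times y+\e^2r_\e(\x,y)\qquad\text{on }\R^2\times Z_s .
\end{equation}
All three terms vanish for $\x\notin\Sigma$. Since $D_y(r_\e)=\e^{-1}\T D(z_\e)$, Korn's inequality \eqref{eq:korn1} shows that $r_\e$ is bounded with values in $H^1(Z_s)^3$. Put
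\[
\delta_ih=\frac{h(\cdot+\e e_i)-h}{\e},\qquad g_{\e,i}=\frac{\delta_i\tau_\e-\theta_\e\times e_i}{\e}.
\]
Inserting \eqref{eq:dec} into \eqref{eq:faces} gives
\begin{equation}\label{eq:match}
r_\e(\x,y+e_i)-r_\e(\x+\e e_i,y)=g_{\e,i}(\x)+\delta_i\theta_\e(\x)\times y\qquad\text{for }y\in\Lambda_i .
\end{equation}
The left side is bounded with values in $L^2(\Lambda_i)^3$. The right side is a rigid displacement, and $\|\cdot\|_{L^2(\Lambda_i)}$ is a norm on the rigid displacements. Hence $g_{\e,i}$ and $\delta_i\theta_\e$ are bounded.

\textit{Step 2: (Limits of the rigid parts)} The definition of $g_{\e,i}$ and the antisymmetry of $(\theta_\e\times e_i)\cdot e_j$ give
\begin{equation}\label{eq:discrete}
\delta_i\tau_\e=\theta_\e\times e_i+\e g_{\e,i},\qquad
\delta_i(\tau_\e^j/\e)+\delta_j(\tau_\e^i/\e)=g_{\e,i}\cdot e_j+g_{\e,j}\cdot e_i .
\end{equation}
If $h$ vanishes outside $\Sigma$, a telescoping sum shows that $\|h\|_{L^2}\le(b_i-a_i)\|\delta_ih\|_{L^2}$. This bounds first $\theta_\e$, then $\tau_\e$ by the first identity, and then $\tau_\e^i/\e$ by the second identity with $j=i$. Along a subsequence,
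\[
\tau_\e\wto z_3e_3,\qquad\hat\tau_\e/\e\wto\hat z,\qquad\theta_\e\wto\theta,\qquad g_{\e,i}\wto g_i,\qquad r_\e\wto r .
\]
The difference quotients converge to the derivatives in distributions on $\R^2$. Therefore $\partial_i\theta\in L^2$, and \eqref{eq:discrete} becomes
\begin{equation}\label{eq:continuous}
(\partial_iz_3)e_3=\theta\times e_i,\qquad 2D_{\x}(\hat z)_{ij}=g_i\cdot e_j+g_j\cdot e_i .
\end{equation}
The first identity says that $\theta=(\partial_2z_3,-\partial_1z_3,0)$. Thus $z_3$ takes values in $H^2(\R^2)$, and
\[
\theta\times y=(-y_3\nabla_{\x}z_3,\ \y\cdot\nabla_{\x}z_3).
\]
By the second identity, $\hat z$ takes values in $H^1(\R^2)^2$, because $\|\nabla\hat z\|_{L^2}^2\le2\|D(\hat z)\|_{L^2}^2$ on $\R^2$ by the Fourier transform. Both functions vanish outside $\Sigma$, so they have the stated boundary values. The first two convergences now follow from \eqref{eq:dec}.

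\textit{Step 3: (Limit of the strain)} We have $\e^{-1}\T D(z_\e)\wto D_y(r)$. Put $P=D_{\x}(\hat z)$ and $N=\nabla_{\x}^2z_3$. The limit of \eqref{eq:match} is
\[
r(y+e_i)-r(y)=g_i+(-y_3Ne_i,\ \y\cdot Ne_i)\qquad\text{on }\Lambda_i .
\]
The polynomial $Q(y)=(P\y-y_3N\y,\ \tfrac12\y\cdot N\y)$ satisfies $D_y(Q)=P-y_3N$ and
\[
Q(y+e_i)-Q(y)=(Pe_i-y_3Ne_i,\ \y\cdot Ne_i+\tfrac12N_{ii}).
\]
So $r-Q$ has the jumps $c_i=g_i-Pe_i-\frac12N_{ii}e_3$, which do not depend on $y$. By \eqref{eq:continuous}, $c_i\cdot e_j+c_j\cdot e_i=0$. Hence there is a unique skew-symmetric $3\times3$ matrix $R$ with $Re_1=c_1$ and $Re_2=c_2$. The function $\chi=r-Q-Ry$ has no jumps, so it takes values in $H^1_\#(Z_s)^3$ by Lemma~\ref{lem:per}. It satisfies $D_y(r)=P-y_3N+D_y(\chi)$.
\end{proof}

\begin{proposition}[Bulk domains]\label{prop:bulk}
Along a subsequence, \eqref{eq:bulkconv} holds for some $p_0^\pm\in L^2((0,T)\times\Omega^\pm)$ and $v_0^\pm\in H^1((0,T)\times\Omega^\pm)^3$. The field $v_0^\pm$ is divergence-free and vanishes on $\partial_D\Omega^\pm$ and at $t=0$. Moreover, $\one_{\Opm}\nabla v_\e\wto\nabla v_0^\pm$ and $\one_{\Opm}\partial_tv_\e\wto\partial_tv_0^\pm$ in $L^2$, and
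\begin{equation}\label{eq:traces}
v_\e|_{x_3=\pm\e}\to v_0^\pm|_\Sigma\qquad\text{strongly in }L^2((0,T)\times\Sigma)^3 .
\end{equation}
\end{proposition}

\begin{proof}
Extend $v_\e$ from $\Opm$ to $\Omega^\pm$ by even reflection in the plane $x_3=\pm\e$. By Lemma~\ref{lem:energy} the extensions are bounded in $H^1((0,T)\times\Omega^\pm)^3$. A subsequence converges weakly in this space, strongly in $L^2$, and with strongly convergent traces. The traces on $x_3=\pm\e$ and on $x_3=0$ differ by at most $C\sqrt\e$ in $L^2((0,T)\times\Sigma)$. The pressures are bounded by Lemma~\ref{lem:pressure}.
\end{proof}

To treat both scalings together, we set
\[
\begin{array}{llll}
\gamma=1:&X=H_0^1(\Sigma)^2\times L^2(\Sigma),&J\psi=\psi,&E(\psi)=D_{\x}(\hat\psi),\\[2pt]
\gamma=3:&X=H_0^1(\Sigma)^2\times H_0^2(\Sigma),&J\psi=\psi_3e_3,&E(\psi)=D_{\x}(\hat\psi)-y_3\nabla_{\x}^2\psi_3 .
\end{array}
\]
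The macroscopic displacement will be called $d$. It stands for $u_0$ if $\gamma=1$ and for $(\hat u_1,u_0^3)$ if $\gamma=3$, so that $u_0=Jd$ in both cases. For $\xi=(\xi^+,\xi^-,\xi^\Gamma)\in(\R^3)^3$ let
\[
\cQ(\xi)=\big\{q\in H^1_\#(Z)^3:\ \nabla_y\cdot q=0,\ \ q=\xi^\pm\text{ on }S^\pm,\ \ q=\xi^\Gamma\text{ in }Z_s\big\}.
\]
By the divergence theorem, this set is empty unless $\xi_3^+=\xi_3^-$.

\begin{proposition}[Layer]\label{prop:layer}
There are $d\in H^1((0,T),X)$ with $d(0)=0$ and a further subsequence with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\T w_\e\wto W$ in $L^2((0,T)\times\Sigma,H^1(Z))^3$, and $W\in\cQ(v_0^+,v_0^-,\partial_tJd)$ almost everywhere in $(0,T)\times\Sigma$. In particular, $v_0\in L^2((0,T),V)$.
\item For some $\chi_0\in L^2((0,T)\times\Sigma,H^1_\#(Z_s))^3$, weakly in $L^2((0,T)\times\Sigma\times Z_s)$,
\[
\T u_\e\wto Jd,\qquad\e^{-\kappa}\T D(u_\e)\wto E(d)+D_y(\chi_0).
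\]
If $\gamma=3$, also $\e^{-1}\T\hat u_\e\wto\hat d-y_3\nabla_{\x}d_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:energy} and \eqref{eq:forms} give
\begin{equation}\label{eq:cellbounds}
\|D_y(\T w_\e)\|_{L^2((0,T)\times\Sigma\times Z_f)}\le C,\qquad\|\T D(w_\e)\|_{L^2((0,T)\times\Sigma\times Z_s)}\le C\e^\kappa .
\end{equation}
In particular, $D_y(\T w_\e)\to0$ in the solid. By \eqref{eq:traces} and \eqref{eq:strongunfold}, the traces of $\T w_\e$ on $S^\pm$ converge to $v_0^\pm|_\Sigma$ in $L^2$. Korn's inequality \eqref{eq:korn2} on the whole cell $Z$, with $\Lambda=S^+$, therefore bounds $\T w_\e$ in $L^2((0,T)\times\Sigma,H^1(Z))^3$.

Let $W$ be a weak limit. It is periodic by \eqref{eq:faces}, divergence-free in $Z_f$, and equal to $v_0^\pm$ on $S^\pm$. In $Z_s$ it is a rigid displacement $W^\Gamma+\omega\times y$. Periodicity forces $\omega\times e_1=\omega\times e_2=0$, so $\omega=0$. Thus $W\in\cQ(v_0^+,v_0^-,W^\Gamma)$.

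By \eqref{eq:cellbounds}, Lemma~\ref{lem:KL} applies to $z_\e=\e^{1-\kappa}w_\e$. We compare its limits with $\T w_\e\wto W^\Gamma$ in the solid. If $\gamma=3$, then $z_\e=w_\e$ and $W^\Gamma=z_3e_3$. If $\gamma=1$, then $z_\e=\e w_\e$, so $z_3=0$ and $\hat z=\hat W^\Gamma$. In both cases $m=(\hat z,W_3^\Gamma)$ belongs to $L^2((0,T),X)$, and
\[
Jm=W^\Gamma,\qquad\e^{-\kappa}\T D(w_\e)\wto E(m)+D_y(\chi).
\]
Set $d=\int_0^tm\,ds$ and $\chi_0=\int_0^t\chi\,ds$. This proves (i). Since $u_\e=\int_0^tw_\e\,ds$ and integration in time is weakly continuous, (ii) follows.
\end{proof}

\section{Derivation of the limit problem}\label{sec:limit}

\subsection{Cell problems and effective coefficients}

Fix a smooth function $\eta(y_3)$ that vanishes at $y_3=\pm1$ and equals $1$ on $Z_s$ and near $y_3=0$.

\textit{The fluid.} Let $\xi_3^+=\xi_3^-$. The field equal to $\eta\xi^\Gamma+(1-\eta)\xi^\pm$ for $\pm y_3\ge0$ has a divergence that vanishes in $Z_s$ and has mean zero. Correcting it in $Z_f$ by \eqref{eq:div} shows that $\cQ(\xi)\ne\emptyset$. By \eqref{eq:korn2} and the Lax--Milgram lemma, exactly one $q[\xi]\in\cQ(\xi)$ is orthogonal to $\cQ(0)$ with respect to $(\cdot,\cdot)_f$. It depends linearly on $\xi$. Since $q-q[\xi]\in\cQ(0)$ for $q\in\cQ(\xi)$, we have
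\begin{equation}\label{eq:orthf}
(q,q[\zeta])_f=(q[\xi],q[\zeta])_f\qquad\text{for all }q\in\cQ(\xi).
\end{equation}
The Stokes cell solutions of \cite{GN} are $q_i^\Gamma=q[0,0,e_i]$ for $i\le3$, $q_i^+=q[e_i,0,0]$ and $q_i^-=q[0,e_i,0]$ for $i\le2$, and $q_3^\pm=\frac12q[e_3,e_3,0]$. The effective matrices are
\begin{equation}\label{eq:KLM}
\begin{aligned}
L^\Gamma_{ij}&=(q_i^\Gamma,q_j^\Gamma)_f,&L^\pm_{ij}&=(q_i^\pm,q_j^\Gamma)_f&&\text{for }i,j\le3,\\
K^\pm_{ij}&=(q_i^\pm,q_j^\pm)_f,&M^\pm_{ij}&=(q_i^\mp,q_j^\pm)_f&&\text{for }i,j\le2,\\
K^\pm_{ij}&=2(q_i^\pm,q_j^\pm)_f,&M^\pm_{ij}&=0&&\text{if }i=3\text{ or }j=3 .
\end{aligned}
\end{equation}
Expanding $q[\xi]=\sum_i(\xi_i^+q_i^++\xi_i^-q_i^-+\xi_i^\Gamma q_i^\Gamma)$ gives
\begin{equation}\label{eq:expand}
(q[\xi],q[\zeta])_f=G^+\cdot\zeta^++G^-\cdot\zeta^-+G^\Gamma\cdot\zeta^\Gamma,
\end{equation}
where
\[
G^\pm=L^\pm\xi^\Gamma+K^\pm\xi^\pm+M^\mp\xi^\mp,\qquad G^\Gamma=L^\Gamma\xi^\Gamma+\sum_\pm[L^\pm]^T\xi^\pm .
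\]
The factor $2$ in $K^\pm$ collects the mixed terms with an index $3$, because $\xi_3^+q_3^+=\xi_3^-q_3^-$, and likewise for $\zeta$. Since $q[e_3,e_3,e_3]=e_3$ is constant, \eqref{eq:expand} implies
\begin{equation}\label{eq:balance}
F=(G^++G^-)\cdot e_3=-G^\Gamma\cdot e_3 .
\end{equation}
For $\xi=(0,0,e_3)$ this reads $L^+_{33}+L^-_{33}=-L^\Gamma_{33}$, which gives the formula for $F$ in \eqref{eq:plate}.

\textit{The solid.} If $\varphi\in H^1_\#(Z_s)^3$ has rigid part $c+\omega\times y$, then \eqref{eq:korn1} and the traces on $\Lambda_i$ and $\Lambda_i+e_i$ give $|\omega\times e_i|\le C\|D_y(\varphi)\|_{L^2(Z_s)}$ for $i=1,2$. So Korn's inequality holds on $H^1_\#(Z_s)^3$ modulo constants. For each symmetric matrix field $B\in L^2(Z_s)^{3\times3}$ there is thus a unique $\chi[B]\in H^1_\#(Z_s)^3$ of mean zero such that $\Pi B:=B+D_y(\chi[B])$ is orthogonal to all $D_y(\varphi)$ with respect to $\langle\cdot,\cdot\rangle_s$. Consequently
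\begin{equation}\label{eq:orths}
\langle B+D_y(\varphi),\Pi B'\rangle_s=\langle\Pi B,\Pi B'\rangle_s\qquad\text{for all }\varphi\in H^1_\#(Z_s)^3 .
\end{equation}
The effective tensors are defined, for symmetric $2\times2$ matrices $P$ and $N$, by
\begin{equation}\label{eq:abc}
\begin{gathered}
a^*N:P=\langle\Pi N,\Pi P\rangle_s,\qquad b^*N:P=\langle\Pi(-y_3N),\Pi P\rangle_s,\\
c^*N:P=\langle\Pi(-y_3N),\Pi(-y_3P)\rangle_s,\qquad A^*=a^* .
\end{gathered}
\end{equation}

\textit{The macroscopic problem as one equation.} Put $\cE(d,\psi)=\int_\Sigma\langle\Pi E(d),\Pi E(\psi)\rangle_s\,d\x$, and on $\Sigma$ put
\[
\xi=(v_0^+,v_0^-,\partial_tJd),\qquad\zeta=(\phi^+,\phi^-,J\psi).
\]
Consider, for all $(\phi,\psi)\in V\times X$, the equation
\begin{equation}\label{eq:macro}
\sum_\pm\int_{\Omega^\pm}(\partial_tv_0^\pm-f_0^\pm)\cdot\phi^\pm+\sigma_0^\pm:D(\phi^\pm)\,dx+\int_\Sigma(q[\xi],q[\zeta])_f\,d\x+\cE(d,\psi)=0 .
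\end{equation}
By \eqref{eq:expand}, the choice $\psi=0$ gives \eqref{eq:fluidweak}. The choice $\phi=0$ gives $\int_\Sigma G^\Gamma\cdot J\psi\,d\x+\cE(d,\psi)=0$. This is the weak form of \eqref{eq:membrane} if $\gamma=1$ and, by \eqref{eq:balance}, of \eqref{eq:plate} if $\gamma=3$. Hence \eqref{eq:macro} is equivalent to the macroscopic system in both cases.

\subsection{Passage to the limit}

\begin{proposition}\label{prop:limit}
The limits from Propositions~\ref{prop:bulk} and~\ref{prop:layer} satisfy \eqref{eq:macro} for almost every $t$.
\end{proposition}

\begin{proof}
It suffices to take $\psi\in C_0^\infty(\Sigma)^3$ and $\phi\in V$ with $\phi^\pm$ smooth on $\overline{\Omega^\pm}$ and zero near $\partial_D\Omega^\pm$. Such $\phi$ are dense in $V$, because the components $\hat\phi^\pm$ are unconstrained on $\Sigma$ and the components $\phi_3^\pm$ form one function in $H^1(\Omega,\partial_D\Omega)$.

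The corrector $\chi_\psi(\x,y)=\chi[E(\psi)(\x,\cdot)](y)$ is a finite sum of products of functions in $C_0^\infty(\Sigma)$ with fixed functions in $H^1_\#(Z_s)^3$. We extend the latter to $H^1_\#(Z)^3$. With $y=x/\e$, define
\[
\phi_\e(x)=\begin{cases}
\phi^\pm(x\mp\e e_3)&\text{in }\Opm,\\[2pt]
q[\zeta(\x)](y)+\e\eta(y_3)\big(\kappa\hat\psi(\x)-y_3\nabla_{\x}\psi_3(\x)+\e^\kappa\chi_\psi(\x,y)\big)&\text{in }\OM .
\end{cases}
\]
Both expressions equal $\zeta^\pm(\x)$ on $x_3=\pm\e$, so $\phi_\e\in H^1(\Omega,\partial_D\Omega)^3$. In the solid, $q[\zeta]=J\psi$ and $\eta=1$. For both values of $\kappa$ we thus have, in $\OMs$,
\begin{align*}
\phi_\e&=\e^\kappa\hat\psi+(\psi_3e_3-x_3\nabla_{\x}\psi_3)+\e^{1+\kappa}\chi_\psi,\\
\e^{-\kappa}D(\phi_\e)&=D_{\x}(\hat\psi)-\e^{1-\kappa}y_3\nabla_{\x}^2\psi_3+D_y(\chi_\psi)+\e D_{\x}(\chi_\psi).
\end{align*}
Every term of $\phi_\e$ in the layer has the form $c(\x)g(x/\e)$, with $c$ smooth and $g$ periodic. For such products $\T(cg)\to c(\x)g(y)$ in $L^2(\Sigma\times Z)$, and the same applies to the terms of $\nabla\phi_\e$. Hence
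\begin{equation}\label{eq:teststrong}
\T\phi_\e\to q[\zeta]\ \text{ in }L^2(\Sigma,H^1(Z)),\qquad\e^{-\kappa}\T D(\phi_\e)\to\Pi E(\psi)\ \text{ in }L^2(\Sigma\times Z_s).
\end{equation}
Since $\nabla_y\cdot q[\zeta]=0$, the function $\T(\nabla\cdot\phi_\e)$ is bounded in $L^2(\Sigma\times Z)$. By \eqref{eq:unfold},
\begin{equation}\label{eq:testsmall}
\|\phi_\e\|_{L^2(\OM)}+\|\nabla\cdot\phi_\e\|_{L^2(\OM)}\le C\sqrt\e .
\end{equation}

Insert $\phi_\e$ into \eqref{eq:weak}. Each term converges weakly in $L^2(0,T)$, as follows. The bulk terms converge to the first sum in \eqref{eq:macro}, by Proposition~\ref{prop:bulk} and (A1). The inertia and pressure terms in the layer tend to zero, by \eqref{eq:testsmall} and Lemmas~\ref{lem:energy} and~\ref{lem:pressure}. For the two remaining terms, Proposition~\ref{prop:layer} and \eqref{eq:teststrong} give
\begin{align*}
\int_\Sigma(\T w_\e,\T\phi_\e)_f\,d\x&\wto\int_\Sigma(W,q[\zeta])_f\,d\x=\int_\Sigma(q[\xi],q[\zeta])_f\,d\x,\\
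\cE_\e(u_\e,\phi_\e)&\wto\int_\Sigma\langle E(d)+D_y(\chi_0),\Pi E(\psi)\rangle_s\,d\x=\cE(d,\psi).
\end{align*}
The two equalities are \eqref{eq:orthf} and \eqref{eq:orths}. This proves \eqref{eq:macro}. By separability, the exceptional set of times can be chosen independently of $(\phi,\psi)$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
The macroscopic problem has at most one weak solution.
\end{proposition}

\begin{proof}
First, $L^\Gamma$ and $a^*$ are positive definite. If $L^\Gamma c\cdot c=0$, then $q[0,0,c]$ is rigid on $Z$ and zero on $S^+$, so $c=0$. If $\Pi P=0$, then $Py+\chi[P]=c+Ry$ in $Z_s$ with $R$ skew-symmetric. The jumps between $\Lambda_i$ and $\Lambda_i+e_i$ give $Pe_i=Re_i$ for $i=1,2$. As $P$ is symmetric, $P=0$.

Now let $(v_0,p_0,d)$ be a weak solution with $f_0=0$, and let a tilde denote the primitive in time vanishing at $t=0$. The initial conditions give $\tilde\xi=(\tilde v_0^+,\tilde v_0^-,Jd)$. Integrate \eqref{eq:macro} over $(0,t)$ and choose $(\phi,\psi)=(\tilde v_0(t),d(t))$. Then $\zeta=\tilde\xi(t)$, the pressure drops out, and
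\[
\frac12\frac{\mathrm d}{\mathrm dt}\Big(\sum_\pm\|\tilde v_0^\pm\|^2_{L^2}+\cE(\tilde d,\tilde d)\Big)+\sum_\pm\|D(\tilde v_0^\pm)\|^2_{L^2}+\int_\Sigma(q[\tilde\xi],q[\tilde\xi])_f\,d\x=0 .
\]
Integration in time shows that $\tilde v_0=0$, that $\cE(\tilde d,\tilde d)=0$, and that the last integral vanishes. That integral now equals $\int_\Sigma L^\Gamma Jd\cdot Jd\,d\x$, so $Jd=0$ and in particular $d_3=0$. Then $\cE(\tilde d,\tilde d)=0$ and the positivity of $a^*$ give $D_{\x}(\hat d)=0$, so $\hat d=0$ by the boundary condition.

What remains of \eqref{eq:macro} is $\sum_\pm\int_{\Omega^\pm}p_0^\pm\nabla\cdot\phi^\pm\,dx=0$. Applying \eqref{eq:div} in $\Sigma\times(0,2H)$ and $\Sigma\times(-2H,0)$, we find $\phi\in V$ with $\nabla\cdot\phi^\pm=p_0^\pm$ in $\Omega^\pm$. Hence $p_0=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:3}]
Every sequence $\e\to0$ has a subsequence along which Propositions~\ref{prop:bulk} and~\ref{prop:layer} hold. They give the stated regularity, the initial conditions and \eqref{eq:bulkconv}. By Appendix~\ref{app:ts}, Proposition~\ref{prop:layer}(ii) gives the two-scale limits. The limit is a weak solution by Proposition~\ref{prop:limit}, and it is the only one by Proposition~\ref{prop:unique}. Hence the whole sequence converges.
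\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both effective models are instances of the single equation \eqref{eq:macro}. In it, the layer contributes the least viscous dissipation and the least elastic energy that a cell can have for given macroscopic data. The stiffness exponent enters only through the space $X$ and the maps $J$ and $E$. Like the proof in \cite{GN}, the argument gives no rate of convergence, and it uses that the solid does not touch the bulk domains.

\appendix

\section{Auxiliary inequalities}\label{app:ineq}

Let $U\subset\R^3$ be a bounded connected Lipschitz domain.

\textit{Korn's inequality} \cite[Chapter I, Theorem 2.5]{OSY}. Let $\mathcal Rg$ be the $L^2(U)$-orthogonal projection of $g\in H^1(U)^3$ onto the rigid displacements $y\mapsto c+\omega\times y$. Then
\begin{equation}\label{eq:korn1}
\|g-\mathcal Rg\|_{H^1(U)}\le C\|D(g)\|_{L^2(U)} .
\end{equation}
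If $\Lambda\subset\partial U$ contains a flat disc, a rigid displacement vanishing on $\Lambda$ is zero. So $\|\cdot\|_{L^2(\Lambda)}$ is a norm on this finite-dimensional space, and \eqref{eq:korn1} and the trace theorem give
\begin{equation}\label{eq:korn2}
\|g\|_{H^1(U)}\le C\big(\|D(g)\|_{L^2(U)}+\|g\|_{L^2(\Lambda)}\big).
\end{equation}

\textit{The divergence equation} \cite[Section III.3]{Galdi}. For $h\in L^2(U)$ of mean zero there is $\phi$ with
\begin{equation}\label{eq:div}
\phi\in H_0^1(U)^3,\qquad\nabla\cdot\phi=h,\qquad\|\nabla\phi\|_{L^2(U)}\le C\|h\|_{L^2(U)} .
\end{equation}
If $h$ is prescribed only on a fixed subset $U'$ with $|U\setminus U'|>0$, no condition on its mean is needed: continue $h$ by a suitable constant. The constant $C$ is invariant under translations and dilations of $(U,U')$.

We also use the following standard description of $H^1_\#(Z_s)$.

\begin{lemma}\label{lem:per}
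If $\chi\in H^1(Z_s)$ satisfies $\chi(y+e_i)=\chi(y)$ on $\Lambda_i$ for $i=1,2$, then $\chi\in H^1_\#(Z_s)$.
\end{lemma}

\begin{proof}
Fix one value of $\e$. The periodic continuation of $\chi$ is an $H^1$-function on the Lipschitz domain $\e^{-1}\OMs$, so it has an extension $\chi'\in H^1(\R^3)$. Choose $\rho\in C_0^\infty(\e^{-1}\Sigma)$ whose integer translates sum to $1$. Then $\sum_{k\in\Z^2}\rho(\y+k)\chi'(\y+k,y_3)$ belongs to $H^1_\#(Z)$ and equals $\chi$ in $Z_s$.
\end{proof}

\section{Two-scale convergence}\label{app:ts}

Following \cite{NJ}, we write $g_\e\tsc g_0$ if
\[
\frac1\e\int_0^T\!\!\int_{\OM}g_\e(t,x)\,\varphi(t,\x,x/\e)\,dx\,dt\to\int_0^T\!\!\int_{\Sigma\times Z}g_0\,\varphi\,dy\,d\x\,dt
\]
for all $\varphi\in L^2((0,T)\times\Sigma,C^0_\#(\overline Z))$, where $C^0_\#$ denotes the continuous $Y$-periodic functions. For such $\varphi$ put $\varphi^\e(t,\x,y)=\varphi(t,\e[\x/\e]+\e\y,y)$. A change of variables bounds the $L^2$-norm of $\varphi^\e$ by $\sqrt2$ times the norm of $\varphi$. Also, $\varphi^\e\to\varphi$ uniformly if $\varphi$ is uniformly continuous. By density,
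\begin{equation}\label{eq:strongunfold}
(\varphi_\e)^\e\to\varphi\ \text{ in }L^2((0,T)\times\Sigma\times Z)\quad\text{whenever }\varphi_\e\to\varphi\text{ in }L^2((0,T)\times\Sigma,C^0_\#(\overline Z)).
\end{equation}
By \eqref{eq:unfold}, the left side in the definition is the integral of $(\T g_\e)\varphi^\e$ over $(0,T)\times\Sigma\times Z$. Hence $\T g_\e\wto g_0$ in $L^2$ implies $g_\e\tsc g_0$.

\end{document}
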